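\documentclass[12pt,twoside]{article}
\usepackage{amssymb,latexsym,amsthm,amsmath}

\newcommand{\C}{\mathfrak C}
\newcommand{\D}{\mathfrak D}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Ad}{\textup{Ad}}
\newcommand{\trace}{\textup{tr}}
\newcommand{\chr}{\textup{char}}
\newcommand{\pf}{\noindent{\bf Proof :} }

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\begin{document}
\title{\bf A Short Proof that Real Elements of $G_2$\\ are Strongly Real}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group of type $G_2$ over a field $k$ of characteristic not $2$.
An element of $G(k)$ is {\bf real} if it is conjugate in $G(k)$ to its inverse, and {\bf strongly real} if it is a product of two involutions of $G(k)$.
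Singh and Thakur proved that real non-unipotent elements are strongly real, and that all unipotent elements are strongly real when the characteristic is not $3$.
We give a short proof of both statements, using only textbook facts on octonions and root subgroups.
The main step is to study the square of an element which conjugates $t$ to $t^{-1}$.
The same method shows that real unipotent elements are strongly real in characteristic $3$.
\end{abstract}

\section{Introduction}
Let $G$ be a linear algebraic group over a field $k$, and let $t,g\in G(k)$.
We say that $g$ {\bf inverts} $t$ if $gtg^{-1}=t^{-1}$, and that $g$ is an {\bf involution} if $g^2=1$.
The element $t$ is {\bf real} if some element of $G(k)$ inverts it, and {\bf strongly real} if some involution of $G(k)$ does.
The latter holds exactly when $t$ is a product of two involutions of $G(k)$.
Both properties depend only on the $G(k)$-conjugacy class of $t$.

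Suppose $G$ is of type $G_2$ and $\chr(k)\neq 2$, so that $G$ is the automorphism group of an octonion algebra.
Singh and Thakur (\cite{st08}, Theorem A.1.4) proved that a non-unipotent element of $G(k)$ is real if and only if it is strongly real, and that every unipotent element is strongly real if moreover $\chr(k)\neq 3$.
Their proof quotes a theorem of Wonenburger (\cite{w}, Theorem 4) for automorphisms which preserve a quaternion subalgebra, results of Neumann (\cite{n}, Satz 6 and Satz 8) for a further family of automorphisms, and \cite{st05} for unipotent elements.
The remaining elements lie in a subgroup $SU(V,h)$ or $SL(3)$.
These two subgroups are treated separately, by means of matrix factorizations developed in \cite{st05}.
Over finite fields the question has also been treated with class multiplication coefficients (\cite{tv}, Section 3).
We know of no other proof over arbitrary fields.

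In this paper we prove the theorem, for the same fields, without assuming any of these results (Theorem~\ref{main}).
Let $g$ invert a non-unipotent element $t$.
Since $g^2$ commutes with $t$, the generalized $1$-eigenspace of $g^2$ is a composition subalgebra preserved by $t$.
If it has dimension $8$, the semisimple part of $g$ is an involution which inverts $t$.
If $t$ preserves a subalgebra of dimension $4$, such an involution can be written down directly.
What is left is excluded by one $3\times 3$ determinant.
No hermitian forms, matrix factorizations or case distinctions on minimal polynomials are needed.
A unipotent element is conjugated to a product of two elements inverted by the same involution of a split torus (Proposition~\ref{unip}).

We add two complements, on which the main proof does not depend.
Real unipotent elements are strongly real in characteristic $3$ as well (Proposition~\ref{three}).
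We also give a direct proof of the theorem of \cite{st08} on strongly regular elements of adjoint groups (Theorem~\ref{sreg}).
The results of that paper on classical groups are not discussed here.

Several ingredients have earlier sources.
Lemma~\ref{fitting} and Proposition~\ref{quat} are due to Wonenburger \cite{w}, and we include proofs.
The generalized $1$-eigenspace of $t$ itself is the starting point of \cite{st05} and \cite{st08}.
Turning an inverting element $g$ into an involution by means of a square root of $g^2$ is a known device.
It appears in a note of de Seguins Pazzis \cite{dsp}, together with the Fitting decomposition of $(g-g^{-1})^2$, for algebras over algebraically closed fields.
Lemma~\ref{jordan} is a form of that device.
The simplification here comes from applying Wonenburger's lemma to $g$ and $g^2$ as well as to $t$.

\vskip2mm
{\bf Notation :} We write $\bar k$ for an algebraic closure of $k$, and $g=g_sg_u$ for the Jordan decomposition in $G(\bar k)$.
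The field $k$ is never assumed perfect.

\section{Inverting Elements in Linear Algebraic Groups}
Throughout this section $G$ is a linear algebraic group over $k$.
We shall often use the fact that if $g$ inverts $t$, then $g^2$ commutes with $t$.

\subsection{Two Criteria for Strong Reality}

\begin{lemma}\label{product}
If an involution $s\in G(k)$ inverts both $u\in G(k)$ and $v\in G(k)$, then $uv$ is strongly real.
\end{lemma}
\pf We have $uv=(us)(sv)$ and $(us)^2=(sv)^2=1$. \qed

\begin{lemma}\label{jordan}
Assume $\chr(k)\neq 2$. If $g\in G(k)$ inverts $t\in G(k)$ and $g^2$ is unipotent, then $t$ is strongly real.
\end{lemma}
\pf Embed $G$ in a general linear group over $k$.
The eigenvalues of $g$ are $\pm1$ and so lie in $k$.
Hence $g_s,g_u\in G(k)$, with $g_s^2=1$ and $g_u^2=g^2$.
Put $n=g_u-1$ and $m=g^2-1=2n+n^2$.
Since $n$ is nilpotent and $m^j$ is $2^jn^j$ plus higher powers of $n$, we can write $n$ as a polynomial in $m$.
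Thus $g_u$ is a polynomial in $g^2$, and commutes with $t$.
It follows that the involution $g_s=gg_u^{-1}$ inverts $t$. \qed

\subsection{Strongly Regular Elements}
An element is {\bf strongly regular} if its centralizer is a maximal torus.
The following is Theorem 2.1.2 of \cite{st08}, where it is deduced from a lifting theorem of Richardson and Springer.
The underlying fact, that lifts of $-1$ have central square, is well known (see \cite{ah}, Section 3).
This subsection is not used later.

\begin{theorem}\label{sreg}
Let $G$ be connected, semisimple and adjoint over any field $k$, and suppose its Weyl group contains $-1$.
Let $t\in G(k)$ be strongly regular, with centralizer $T$.
Then any $g\in G(k)$ which inverts $t$ is an involution and inverts all of $T$.
In particular, if $t$ is real, then all elements of $T(k)$ are strongly real.
\end{theorem}
\pf We work over $\bar k$.
If $n$ represents $-1$ in the normalizer of $T$, then $n^{-1}g$ centralizes $t$.
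So $g\in nT$, and $g$ inverts all of $T$.
The element $g^2$ lies in $T$ and is both centralized and inverted by $g$, whence $g^4=1$.
In characteristic $2$ a torus has no point of order $2$, so $g^2=1$.

Otherwise, let $X\neq0$ be a root vector for a root $\gamma$.
Then $Y=\Ad(g)X$ is a root vector for $-\gamma$, and $H=[X,Y]$ is a nonzero element of the Lie algebra of $T$.
Therefore
$$-H=\Ad(g)H=[Y,\gamma(g^2)X]=-\gamma(g^2)H.$$
Thus every root is trivial on $g^2$, and $g^2=1$ because $G$ is adjoint. \qed

\section{Reality in $G_2$}
From now on $\chr(k)\neq 2$ and $G$ is a group of type $G_2$ over $k$.

\subsection{Octonion Algebras}
We identify $G$ with $\Aut(\C)$ for an octonion algebra $\C$ over $k$ (\cite{kmrt}, Theorem 25.14).
Let $N$ be the norm of $\C$, let $N(x,y)=N(x+y)-N(x)-N(y)$, and let $x\mapsto\bar x$ be the conjugation.
Put $\C_0=1^\perp$, so that $x^2=-N(x)$ for $x\in\C_0$.
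A {\bf composition subalgebra} is a subalgebra containing $1$ on which $N$ is nondegenerate.
We use the following standard facts (\cite{sv}, Chapters 1 and 2; for (C3) see \cite{j}, Theorem 4).

\begin{itemize}
\item[(C1)] The group $G$ acts on $\C_0$ by isometries of determinant $1$, and $G$ is split if $N$ is isotropic.
Composition subalgebras have dimension $1,2,4$ or $8$, and those of dimension $4$ are quaternion algebras.
If $\D$ is a composition subalgebra and $\ell\in\D^\perp$ has $N(\ell)\neq0$, then $\D\oplus\D\ell$ is a composition subalgebra of twice the dimension.
Any isomorphism between composition subalgebras extends to an element of $G(k)$.

\item[(C2)] Let $\D$ be a quaternion subalgebra and write $\C=\D\oplus\D\ell$ as in (C1).
The elements of $G(k)$ which preserve $\D$ are exactly the maps
$$\phi_{p,q}(x+y\ell)=qxq^{-1}+(pyq^{-1})\ell\qquad(x,y\in\D),$$
where $p,q\in\D$ and $N(p)=N(q)\neq0$.

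\item[(C3)] Let $L$ be a composition subalgebra of dimension $2$.
The subgroup of $G(\bar k)$ fixing $L$ pointwise is $SL(W)$ for a $3$-dimensional $\bar k$-space $W$, and $L^\perp\otimes\bar k\cong W\oplus W^*$ as a module for this group.
\end{itemize}

Note that an automorphism of such an algebra $L$ acts by $\pm1$ on the line $L\cap\C_0$.
Its square is therefore the identity, and it is itself the identity if it is unipotent.

For $h\in G(k)$ put $V_h=\ker(h-1)^8\subset\C$.
This space is preserved by everything that commutes with $h$, and it equals $\C$ exactly when $h$ is unipotent.

\begin{lemma}\label{fitting}
The space $V_h$ is a composition subalgebra of dimension $2$, $4$ or $8$.
If its dimension is $2$, then $h$ fixes it pointwise.
\end{lemma}
\pf The space $V_h\otimes\bar k$ is the fixed space of the automorphism $h_s$, so it is a subalgebra containing $1$.
It is orthogonal to the other eigenspaces of $h_s$, so it is nondegenerate.
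An isometry of determinant $1$ of the odd-dimensional space $\C_0$ has the eigenvalue $1$, which gives $\dim V_h\geq2$.
The last assertion holds because $h$ is unipotent on $V_h$. \qed

\begin{proposition}\label{quat}
If $t\in G(k)$ preserves a quaternion subalgebra $\D$, then $t$ is strongly real.
\end{proposition}
\pf Write $t=\phi_{p,q}$ as in (C2).
In the nondegenerate $3$-dimensional space $\D_0=\D\cap\C_0$, choose a plane $\Pi_1$ orthogonal to $p$ and a plane $\Pi_2$ orthogonal to $q$.
Neither plane is totally isotropic.
We claim that there are $u\in\Pi_1$ and $v\in\Pi_2$ with $N(u)=N(v)\neq0$.
If $\Pi_1\cap\Pi_2$ contains an anisotropic vector, take it for both $u$ and $v$.
Otherwise the planes are distinct and meet in an isotropic line $kw$.
One of them then differs from the plane $w^\perp\cap\D_0$, so it is hyperbolic and represents every scalar.
The claim follows.

Since $u$ is orthogonal to $1$ and $p$, we have $up=\bar pu$.
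Likewise $vq=\bar qv$.
Now $\phi_{p,q}\phi_{p',q'}=\phi_{pp',qq'}$, and $\phi_{c,c}=1$ for $c\in k^*$.
Hence $t^{-1}=\phi_{\bar p,\bar q}$, and $s=\phi_{u,v}$ satisfies
$$s^2=\phi_{-N(u),-N(v)}=1,\qquad st=\phi_{\bar pu,\bar qv}=t^{-1}s.$$
So $s$ is an involution which inverts $t$. \qed

\subsection{The Main Theorem}

\begin{theorem}[Singh, Thakur]\label{main}
Let $G$ be a group of type $G_2$ over a field $k$ with $\chr(k)\neq2$, and let $t\in G(k)$.
\begin{enumerate}
\item If $t$ is not unipotent, then $t$ is real if and only if it is strongly real.
\item If $t$ is unipotent and $\chr(k)\neq3$, then $t$ is strongly real.
\end{enumerate}
\end{theorem}
\pf The second assertion is Proposition~\ref{unip} below.
For the first, let $g\in G(k)$ invert the non-unipotent element $t$.
By Proposition~\ref{quat} we may assume that $t$ preserves no quaternion subalgebra.
By Lemma~\ref{jordan} it is then enough to show that $g^2$ is unipotent.

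Suppose it is not.
Then $V_t$ and $V_{g^2}$ are proper subalgebras, both preserved by $t$.
By Lemma~\ref{fitting}, both have dimension $2$.
As $g$ preserves $V_t=V_{t^{-1}}$, its square fixes $V_t$ pointwise, so $V_t\subset V_{g^2}$.
Also $V_g\subset V_{g^2}$.
Comparing dimensions, we get
$$V_t=V_{g^2}=V_g.$$
Call this algebra $L$.
By Lemma~\ref{fitting}, both $t$ and $g$ fix $L$ pointwise, so both lie in the group $SL(W)$ of (C3).
The image $A$ of $t$ in $SL(W)$ is thus conjugate to $A^{-1}$, and since $\dim W=3$,
$$\det(1-A)=1-\trace(A)+\trace(A^{-1})-1=0.$$
So $t$ has the eigenvalue $1$ on $L^\perp$, which contradicts $V_t=L$. \qed

\subsection{Unipotent Elements}
We first recall the root subgroups of the split group (see \cite{stb}, \S3, and \cite{h}, \S33).
Fix a split maximal torus $T$ and simple roots $\alpha$ (short) and $\beta$ (long).
These two roots form a basis of the character group of $T$.
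The weights of $T$ on $\C_0$ are $0$ and the short roots, the highest being $2\alpha+\beta$.
The positive roots are $\alpha$, the roots $i\alpha+\beta$ for $0\leq i\leq3$, and $3\alpha+2\beta$.
Denote the corresponding root homomorphisms $k\to G(k)$ by $x$, $y_i$ and $z$.

Let $U$ be the group generated by their images, and $U_j$ the normal subgroup generated by the root subgroups of height at least $j$.
Then $U_j/U_{j+1}$ is central in $U/U_{j+1}$, and $U_5=z(k)$ is central in $U$.
Each element of $U$ has a unique expression
\begin{equation}\label{coords}
x(\lambda)\,y_0(\mu_0)\,y_1(\mu_1)\,y_2(\mu_2)\,y_3(\mu_3)\,z(\nu).
\end{equation}
By Chevalley's commutator formula, $y_i(k)$ and $y_j(k)$ commute unless $i+j=3$, and
\begin{align}
[y_i(\xi),x(\lambda)]&\equiv y_{i+1}(\pm(i+1)\xi\lambda) \pmod{U_{i+3}} &&(0\leq i\leq2),\label{c1}\\
[y_{3-i}(\xi),y_i(\mu)]&=z(c_i\xi\mu),\quad c_i\in\{\pm1,\pm3\} &&(0\leq i\leq3).\label{c2}
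\end{align}

Since $k$ may be imperfect, we prove the following lemma directly.

\begin{lemma}\label{borel}
Let $t\neq1$ be a unipotent element of $G(k)$.
Then $G$ is split and $t$ is $G(k)$-conjugate to an element of $U$.
\end{lemma}
\pf As $t-1$ is nilpotent and nonzero, there is a vector $e\neq0$ lying in both its kernel and its image.
These two subspaces are orthogonal, so $e\in\C_0$ and $N(e)=0$.
In particular $G$ is split.

Choose an isotropic $f\in\C_0$ with $N(e,f)=-1$.
Then $e^2=f^2=0$ and $ef+fe=1$.
Two octonions generate an associative algebra, so $e$ and $f$ generate a quaternion subalgebra isomorphic to $M_2(k)$, with $e$ corresponding to the matrix unit $E_{12}$.
The same applies to any nonzero isotropic vector of $\C_0$.
By (C1), all such vectors are conjugate under $G(k)$.
A vector of weight $2\alpha+\beta$ is isotropic, so after conjugating $t$ we may assume that $e$ has this weight.

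The stabilizer of the highest weight line $ke$ is a standard parabolic subgroup.
Its Levi factor $M\cong GL_2$ has roots $\pm\beta$, because $\beta$ is the only simple root orthogonal to $2\alpha+\beta$.
Thus $t\in M(k)\ltimes R(k)$, where $R$ is the unipotent radical and $U=y_0(k)R(k)$.
The component of $t$ in $M(k)\cong GL_2(k)$ is unipotent, so it is $M(k)$-conjugate to an element of $y_0(k)$.
The same conjugation takes $t$ into $U$. \qed

\begin{proposition}\label{unip}
If $\chr(k)\neq2,3$, every unipotent $t\in G(k)$ is strongly real.
\end{proposition}
\pf By Lemma~\ref{borel} we may assume that $G$ is split and that $t$ is given by (\ref{coords}).

Suppose $\lambda\neq0$.
Modulo $U_5$, the element $y_i(\xi)$ commutes with all factors of $t$ except the first.
Hence, by (\ref{c1}), for $i\leq 2$ conjugation by $y_i(\xi)$ adds $\pm(i+1)\xi\lambda$ to $\mu_{i+1}$ and leaves $\lambda,\mu_0,\ldots,\mu_i$ unchanged.
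Taking $i=0,1,2$ in turn, we can make $\mu_1=\mu_2=\mu_3=0$.

Suppose $\lambda=0$ and $\mu_i\neq0$ for some $i$.
By (\ref{c2}), conjugation by $y_{3-i}(\xi)$ multiplies $t$ by $z(c_i\xi\mu_i)$, so we can make $\nu=0$.

In the only remaining case $t=z(\nu)$.
So in all cases $t$ is conjugate to a product $uv$ of one of the following two kinds:
$$
\begin{array}{lll}
{\rm(a)}& u=x(\lambda), & v=y_0(\mu_0)z(\nu);\\[1mm]
{\rm(b)}& u=y_0(\mu_0)y_1(\mu_1), & v=y_2(\mu_2)y_3(\mu_3).
\end{array}
$$
Let $s\in T(k)$ be the involution with $\beta(s)=-1$, and with $\alpha(s)=-1$ in case (a) and $\alpha(s)=1$ in case (b).
Every root which occurs in $u$ or $v$ takes the value $-1$ at $s$, so $s$ inverts the corresponding root elements.
Each of $u$ and $v$ is a product of commuting root elements, so $s$ inverts both.
Lemma~\ref{product} now applies. \qed

\vskip2mm
This completes the proof of Theorem~\ref{main}.

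\subsection{Characteristic $3$}
The second assertion of Theorem~\ref{main} fails in characteristic $3$, since $G_2(3)$ has non-real elements of order $9$ (see \cite{atlas}).
The first assertion, however, extends to unipotent elements.

\begin{proposition}\label{three}
If $\chr(k)=3$, every real unipotent $t\in G(k)$ is strongly real.
\end{proposition}
\pf Let $g\in G(k)$ invert $t$.
As before, we may assume that $t$ preserves no quaternion subalgebra, and it suffices to show that $g^2$ is unipotent.
If it is not, then $L=V_{g^2}=V_g$ has dimension $2$, is fixed pointwise by $g$, and is preserved by $t$.
Being unipotent, $t$ also fixes $L$ pointwise.
Let $A$ and $B$ be the images of $t$ and $g$ in the group $SL(W)$ of (C3).

If $\dim\ker(A-1)\geq2$, then $t$ fixes a subspace of dimension at least $4$ of the nondegenerate $6$-dimensional space $L^\perp$.
This subspace contains an anisotropic vector $\ell$, and $t$ fixes the quaternion algebra $L\oplus L\ell$, contrary to our assumption.
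So $A$ is a single Jordan block.
Then $B^2$, which commutes with $A$, is a polynomial in $A$ and has just one eigenvalue $\omega$.
From $\omega^3=\det B^2=1$ we get $\omega=1$.
Thus $g^2$ is unipotent, a contradiction. \qed

\vskip2mm
Together with Theorem~\ref{main}, this gives the following.

\begin{corollary}
Let $G$ be a group of type $G_2$ over any field $k$ of characteristic not $2$.
Then the real elements of $G(k)$ are exactly the products of two involutions of $G(k)$.
\end{corollary}

\end{document}
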